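\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\logic}{$\mathcal{L}_{LF}$}
\newcommand{\atm}[3]{\{#1 \vdash #2 : #3\}}
\newcommand{\rl}[1]{\mbox{\sl #1}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Type}{\mathrm{Type}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Pure}{\mathrm{Pure}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\Name}{\mathrm{Name}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\nE}{{\sim}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{A Complete Proof System for Reasoning About LF Specifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

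\begin{document}
\maketitle

\begin{abstract}
\noindent
Nadathur and Southern introduced the logic \logic\ for stating properties of LF specifications and proved a sequent calculus for it to be sound. We show that three finitary additions make this calculus complete: axioms about the wellformedness of typing judgements, induction over contexts, and the law of excluded middle. For every signature that declares a dependent type family, the extended calculus derives exactly the valid formulas, with no restriction on quantifiers, arity types or context schemas. Any other signature is covered once it is given unused type constants. None of the three additions can be omitted. However, context induction is needed only when a context quantifier occurs positively, and excluded middle is needed neither for $\forall\exists$ formulas nor for formulas with guarded quantifiers. We add no infinitary rule. The original rule for case analysis has a premise for each member of a covering set of unifiers, and we show that infinite covering sets give it the strength of an $\omega$-rule. The use of such sets is unavoidable.
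\end{abstract}

\section{Introduction}

A specification in the dependently typed lambda calculus LF~\cite{hhp} represents the relations of an object system by types and their derivations by terms. Properties of the object system thereby become statements about LF typing judgements. The logic \logic\ of Nadathur and Southern~\cite{ns21} formalizes such statements. Its atomic formulas are typing judgements, and its quantifiers range over terms and over contexts of a prescribed form. The main result of~\cite{ns21} is the soundness of a proof system that supports case analysis on typing judgements and induction on their heights. That system underlies the proof assistant Adelfa~\cite{adelfa}.

Our goal is to strengthen this soundness theorem to an equivalence between validity and derivability. There are three obstacles. First, the logic can express arithmetic, so a complete system must exclude nonstandard well-typed terms, which induction alone does not do. Second, term quantifiers range over all terms of a simple type, including those that have no LF type, and the proof system has no means for analyzing such terms. Third, a context variable can be elaborated block by block, but no rule says that the blocks eventually run out.

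We show that the means for overcoming the first obstacle is already present in the system. Its case analysis rule branches over a covering set of solutions to a higher-order unification problem, and this set is not required to be finite. We construct a formula whose analysis enumerates codes for closed terms, and we use the induction rule to show that every well-typed term has a code. Together with an ordinary induction rule for contexts, the same formula removes the third obstacle. The second calls for no rule about terms: in a classical setting, an argument based on a finite model shows that an unanalyzed term behaves like a closed one.

The outcome is Theorem~\ref{th:main}. It says that a formula is valid if and only if it is derivable in the original system extended with wellformedness axioms, context induction and excluded middle. It also gives large classes of formulas for which the last two are unnecessary. In particular, intuitionistic reasoning suffices for the $\forall\exists$ properties that are typical of Twelf developments~\cite{twelf}. Theorems~\ref{th:indep} and~\ref{th:finite} show that completeness is lost if any one addition is dropped or if covering sets are required to be finite.

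Sections~\ref{sec:logic} and~\ref{sec:system} recall the logic and its proof system and present the new rules. Section~\ref{sec:model} builds a model from an underivable sequent, and Section~\ref{sec:closed} shows that closed terms and finite contexts can be recognized within this model. Completeness is proved in Section~\ref{sec:complete}, and the need for the additions in Section~\ref{sec:need}. Section~\ref{sec:conclusion} discusses earlier work and the limits of the results.

\section{LF and the Logic \logic}\label{sec:logic}

We fix a well-formed signature $\Sigma$ of canonical LF~\cite{hl07,watkins} and recall the syntax and semantics of \logic\ from~\cite[Section~3]{ns21}.

\subsection{Terms, Types and Contexts}

\emph{Arities} are the simple types over one base type $o$. For each arity there is a countably infinite set of nominal constants, which we call \emph{names}. \emph{Terms} are simply typed lambda terms over variables, names and the term constants of $\Sigma$. We identify a term with its $\eta$-long $\beta$-normal form. Thus substitution includes normalization, and a name that is written as a term stands for its $\eta$-expansion. The letter $R$ denotes a term $h\,M_1\ldots M_k$ of arity $o$, whose \emph{head} is $h$.

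A \emph{type} is either $\Pi x{:}A.B$ or an atomic type $P=b\,M_1\ldots M_k$, in which the \emph{indices} $M_i$ have the arities required by the kind of the type constant $b$. Deleting all indices from a type leaves a simple type $\tau_1\to\cdots\to\tau_k\to b$ over the type constants. We call this its \emph{shape}, with \emph{argument shapes} $\tau_i$ and \emph{target} $b$. Replacing the type constants by $o$ gives the arity $A^-$ of a type or shape $A$.

A \emph{block schema} has the form $\{\bar x\}(y_1:A_1,\ldots,y_k:A_k)$. Its instances, called \emph{blocks}, are obtained by replacing the $y_i$ by names and the parameters $\bar x$ by terms, respecting arities. A \emph{context schema} $\CC$ is a finite list of block schemas. A \emph{context} $G$ is an optional context variable $\Gamma$ followed by a list of bindings $n:A$, where $n$ has arity $A^-$. It is \emph{plain} if it has no context variable. It is a \emph{$\CC$-context} if its variable, if any, has the schema $\CC$ and its list is a concatenation of blocks of $\CC$. None of these notions requires wellformedness in LF. An expression is \emph{closed} if it has no free term or context variables; it may contain names.

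\subsection{Formulas and Their Interpretation}

Formulas are given by
\[
F ::= \atm{G}{M}{A}\mid\top\mid\bot\mid F\wedge F\mid F\vee F\mid F\supset F\mid \forall x{:}\alpha.F\mid\exists x{:}\alpha.F\mid\Pi\Gamma{:}\CC.F .
\]
In an \emph{atom} $\atm GMA$, the \emph{subject} $M$ has arity $A^-$. We use $J$ for atoms and $\QQ$ for strings of $\forall$ and $\Pi$ quantifiers. We write $\neg F$ for $F\supset\bot$ and $\exists\Gamma{:}\CC.F$ for $\neg\Pi\Gamma{:}\CC.\neg F$. An occurrence of a subformula is \emph{positive} if it lies in the antecedents of an even number of implications, and \emph{negative} otherwise.

A closed atom $\atm GMA$ is \emph{valid} if, with names read as LF variables, $G$ is a well-formed context, $A$ is a well-formed type in $G$, and $M$ has type $A$ in $G$. This property is decidable. The context of a valid atom binds each name in the atom exactly once. Validity extends to closed formulas by the classical truth conditions. Term quantifiers range over all closed terms of the given arity, and $\Pi\Gamma{:}\CC$ ranges over all closed $\CC$-contexts. Validity is invariant under arity preserving permutations of names.

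Inside proofs, an atom may carry an annotation $@^i$ or $*^i$. Given an assignment of a number $m_i$ to each index $i$, these additionally assert that the subject has height at most $m_i$ and less than $m_i$, respectively. We take the height of $\lambda x.M$ to be one more than that of $M$, and the height of $h\,M_1\ldots M_k$ to be the least natural number that exceeds the heights of all the $M_i$. This counts an application to several arguments as one inference, as the annotated rules of~\cite{ns21} do. For an annotation $c$, we let $c'$ be $*^i$ if $c$ is $@^i$ or $*^i$, and empty if $c$ is empty.

\section{The Proof System and Its Extension}\label{sec:system}

We first describe the system $\PP$ of~\cite[Section~4]{ns21}. We then state the additional rules and show them to be sound.

\subsection{Sequents}

A sequent has the form $\NN;\Psi;\Xi;\Omega\lra F$. The finite sets $\NN$, $\Psi$ and $\Xi$ contain the names, term variables and context variables that may occur in the assumptions $\Omega$ and the goal $F$. With each $\Gamma$, the set $\Xi$ associates a schema $\CC$, a set $\NN_\Gamma\subseteq\NN$ of \emph{excluded} names, and a list of \emph{recorded} blocks of $\CC$ that mention no excluded name. The \emph{bindings} of a context are those recorded for its variable, followed by those that it lists. We omit $\NN$, $\Psi$ and $\Xi$ when they are understood.

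An \emph{instance} of a sequent replaces the term variables by closed terms that use no name from $\NN$. It replaces each $\Gamma$ by a closed $\CC$-context that avoids $\NN_\Gamma$ and that contains the instantiated recorded blocks, in order, among its blocks. The sequent is valid if, for every instance and every assignment of heights, the goal is valid whenever the assumptions are. To \emph{raise} a variable $x$ over names $\bar n$ is to replace it by $x_1\,\bar n$ for a new variable $x_1$.

\subsection{The Original Proof Rules}

The system $\PP$ has weakening, contraction, cut and the intuitionistic rules for the connectives and quantifiers. The rules $\forall$-R and $\exists$-L introduce a new variable raised over $\NN$. The rule $\Pi$-R introduces a context variable with nothing excluded or recorded, and $\Pi$-L instantiates its quantifier with any $\CC$-context over $\NN$, $\Psi$ and $\Xi$.\footnote{As printed in~\cite{ns21}, the side condition of $\Pi$-L is relative to the finite set $\NN$, and so is never met by a context that begins with a variable. We read it relative to the set of all names. The example in Section~5 of that paper uses the rule in this form, and the soundness proof given there applies to it.} The other rules, read from conclusion to premises, are as follows.

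\begin{itemize}
\item The rules \rl{ctx-wk} and \rl{ctx-str} remove and add unused names and variables. A name that is added may at the same time be excluded from any context variables.

\item The rule \rl{id} closes a sequent whose goal results from an assumption by permuting names in $\NN$. The permuted names must be excluded from the context variables that are free in the formula. The rule may also weaken an annotation from $*^i$ to $@^i$ to none at positive occurrences, and in the opposite direction at negative ones.

\item The rules \rl{atm-abs-L} and \rl{atm-abs-R} replace $\atm{G}{\lambda x.M}{\Pi x{:}A.B}^c$ by its \emph{opening}
\[\atm{G,n:A}{M[n/x]}{B[n/x]}^{c'}.\]
Here $n$ is a new name, which is added to $\NN$ and excluded from the variable of $G$.

\item Suppose that $h:\Pi x_1{:}A_1\ldots\Pi x_k{:}A_k.P'$ is in $\Sigma$ or is a binding of $G$, and that $G$ is the context of an atomic assumption. Then \rl{atm-app-R} reduces the goal $\atm{G}{h\,\bar M}{P'[\bar M/\bar x]}^c$ to the goals $\atm{G}{M_i}{A_i[\bar M/\bar x]}^{c'}$. In the two right rules for atoms, $c$ is empty or of the form $@^i$.

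\item The rule \rl{atm-app-L} analyzes an assumption $\atm GRP^c$. It first lists the possible heads $h:\Pi\bar x{:}\bar A.P'$. These are the term constants of $\Sigma$, the bindings of $G$ and, if $G$ has a variable $\Gamma$, the bindings of one further block recorded for $\Gamma$ at any position. This block binds distinct names that are neither excluded from $\Gamma$ nor already bound in $G$. Those outside $\NN$ are chosen in one fixed way and added to $\NN$, and $\Psi$ is raised over them. The parameters of the block are new variables, raised over the names that are neither excluded nor bound later.

For each head, the rule forms the equations
\[R=h\,\bar t\qquad\mbox{and}\qquad P=P'[\bar t/\bar x],\]
where the $t_i$ are new variables raised over $\NN$. A \emph{solution} is a unifier, not necessarily closed, that uses no name from $\NN$. A set of solutions is \emph{covering} if every solution is a substitution instance of one of its members. The rule selects a covering set for each head and has one premise for each member $\theta$. To obtain the premise, we replace the assumption by the atoms $\atm{G}{t_i}{A_i[\bar t/\bar x]}^{c'}$, apply $\theta$, add the names in $\theta$ to $\NN$, and raise the variables over them.

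\item The rule \rl{ind} applies to a goal $I=\QQ_1.(F_1\supset\cdots\QQ_k.(J\supset F))$. Let $I^{c}$ result from giving $J$ the annotation $c$. The premise has the goal $I^{@^i}$ and the extra assumption $I^{*^i}$, for an unused index $i$.

\item The rule \rl{LF-wk} has the goal $\atm GMA^c\supset\atm{G,n:B}MA^c$. The name $n$ must not occur in $M$, $A$ or the bindings of $G$, and it must be excluded from the variable of $G$. For each index in $B$ there is a premise stating that it has the required type, in $G$ extended with new names for the enclosing binders. The axioms \rl{LF-str}, \rl{LF-perm} and \rl{LF-inst} are implications between atoms that express strengthening, exchange and substitution in LF. Our derivations will not use these three.
\end{itemize}

The definition of a covering set in~\cite{ns21} places no bound on its size. The set of all solutions is always covering, whereas a finite covering set need not exist. Accordingly, a \emph{derivation} is a well-founded tree of well-formed sequents, which may branch infinitely at \rl{atm-app-L}. A closed formula $F$ is derivable if $\NN;\emptyset;\emptyset;\emptyset\lra F$ is, where $\NN$ contains the names in $F$. The choice of $\NN$ is immaterial, by \rl{ctx-wk} and \rl{ctx-str}.

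\subsection{The Additional Proof Rules}

An atom asserts the wellformedness of its context and type, but $\PP$ has no rules for extracting this information. Our first addition, called \rl{wf}, consists of the sequents that have one of the following goals, in which atoms are unannotated.
\[
\begin{array}{lll}
\rl{eval} & J\mbox{ or }\neg J & \mbox{according as the closed atom $J$ is valid or not}\\[2pt]
\rl{var} & \atm{G,G'}MA\supset\atm GnB & \mbox{if $n:B$ is a binding of $G$}\\[2pt]
\rl{dup} & \neg\atm GMA & \mbox{if two bindings of $G$ bind the same name}\\[2pt]
\rl{idx} & \atm GR{b\,\bar M}\supset\atm G{M_i}{A_i[\bar M/\bar x]} & \mbox{if $b:\Pi\bar x{:}\bar A.\Type$ is in $\Sigma$}
\end{array}
\]
The positive half of \rl{eval} is mentioned in~\cite{ns21} as a possible supplement to $\PP$.

The second addition, \rl{ctx-ind}, has the conclusion $\NN;\Psi;\Xi;\Omega\lra\Pi\Gamma{:}\CC.F(\Gamma)$. Its premises are $\NN;\Psi;\Xi;\Omega\lra F(\cdot)$ and the sequents
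\[
\NN\cup\{\bar n\};\Psi_1;\Xi\rho;\Omega\rho\lra\Pi\Gamma{:}\CC.\forall\bar x.\bigl(F\rho(\Gamma)\supset F\rho(\Gamma,\Delta[\bar n])\bigr).
\]
Here $\{\bar x\}\Delta$ is a block schema of $\CC$, and $\bar n$ is a list of names for the variables that $\Delta$ declares. The list may contain repetitions and members of $\NN$. The substitution $\rho$ raises $\Psi$ over the names in $\bar n$ that are outside $\NN$, and $\Psi_1$ is the resulting set of variables. Of lists that differ by a permutation fixing $\NN$ pointwise only one is taken, so there are finitely many premises.

The third addition, \rl{em}, consists of the sequents with a goal of the form $F\vee\neg F$.

\begin{theorem}\label{th:sound}
Every sequent that is derivable in $\PP+\rl{wf}+\rl{ctx-ind}+\rl{em}$ is valid.
\end{theorem}

\begin{proof}
Each rule of $\PP$ preserves validity~\cite[Section~4]{ns21}. The axioms \rl{em}, \rl{eval} and \rl{dup} are valid by the definition of validity, and \rl{idx} by the formation rules for atomic types. For \rl{var}, a prefix of a well-formed context is well-formed, and in such a context the $\eta$-expansion of a variable has its declared type.

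For \rl{ctx-ind}, we show by induction on the number of blocks in a closed $\CC$-context $G$ that $F(G)$ is valid in every instance of the conclusion with valid assumptions. The first premise handles the empty context. Otherwise, after a permutation that fixes $\NN$ pointwise, the last block of $G$ binds one of the chosen lists $\bar n$. Abstracting the names outside $\NN$ in this list from the values of the term variables gives an instance of the corresponding premise. That premise and the induction hypothesis yield $F(G)$.
\end{proof}

\section{A Model for an Underivable Sequent}\label{sec:model}

From here through Lemma~\ref{lem:omega}, derivability refers to a fixed one of the intuitionistic systems $\PP+\rl{wf}$ and $\PP+\rl{wf}+\rl{ctx-ind}$. We will extend an underivable sequent step by step until it describes a classical model. Case analysis instantiates variables along the way, so the expressions of this model are obtained as limits.

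\begin{definition}
A sequent $\NN_1;\Psi_1;\Xi_1;\Omega_1\lra E\rho$ \emph{refines} $\NN;\Psi;\Xi;\Omega\lra E$ through a substitution $\rho$ for $\Psi$ if $\NN\subseteq\NN_1$, $\rho$ uses no name from $\NN$, and $\Omega\rho\subseteq\Omega_1$. In addition, each variable of $\Xi$ must occur in $\Xi_1$ with the same schema, and it must retain its excluded names and, after $\rho$ is applied, its recorded blocks.
\end{definition}

Consider a sequence $\mathcal S_0,\mathcal S_1,\ldots$ of successive refinements. An expression that is well-formed at one stage has a \emph{representative} at each later stage, obtained by applying the intervening substitutions. We obtain \emph{limit expressions} by identifying expressions whose representatives eventually agree. A limit expression is \emph{closed} if some representative is. The bindings of a limit context are those that it has at some stage, and there may be infinitely many of them. A name $n$ is \emph{fresh} for a limit expression if, at some stage, $n$ is in $\NN$, does not occur in the representative, and is excluded from its context variables. These conditions then hold at all later stages.

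To reason classically in an intuitionistic system, we use a negative translation in which the goal $E$ replaces $\bot$. It will be useful to shield some formulas from the translation. We therefore let $\varphi$ and $\psi$ range over formulas that may contain \emph{boxes} $[F]$ as further atomic constituents, where $F$ is an ordinary formula.

\begin{definition}
Write $\nE F$ for $F\supset E$. The translation $\varphi^E$ commutes with $\top$, $\wedge$, $\supset$, $\forall$ and $\Pi$, and satisfies
\[
\begin{array}{c}
\bot^E=E,\qquad J^E=\nE\nE J,\qquad [F]^E=\nE\nE F,\\[3pt]
(\varphi\vee\psi)^E=\nE\nE(\varphi^E\vee\psi^E),\qquad(\exists x.\varphi)^E=\nE\nE\exists x.\varphi^E .
\end{array}
\]
A limit formula $\varphi$ is \emph{true} if $\varphi^E$ is an assumption at some stage.
\end{definition}

The usual induction on $\varphi$ shows that $\nE\nE\varphi^E\lra\varphi^E$ is derivable, and hence so is $E\lra\varphi^E$. We call this property \emph{stability}. Note that an atom $J$ is true exactly when $[J]$ is.

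\begin{lemma}\label{lem:model}
Every underivable sequent $\mathcal S_0$, with goal $E$, begins a sequence of underivable refinements that has the following properties.
\begin{enumerate}
\item[\rm(M1)] Every name eventually enters $\NN$. For any finite set of limit expressions there are infinitely many fresh names of each arity.
\item[\rm(M2)] Truth obeys the classical clauses for the logical symbols, with quantifiers ranging over limit terms and limit $\CC$-contexts.
\item[\rm(M3)] The boxes $[E]$ and $[\bot]$ are false, and $[F]$ is true for each assumption $F$ of $\mathcal S_0$. If $[F_1],\ldots,[F_k]$ are true and $F_1,\ldots,F_k\lra F$ is derivable at all sufficiently late stages, then $[F]$ is true. In particular, the axioms in \rl{wf} are true, and a true atom remains true when its annotation is erased.
\item[\rm(M4)] The opening of a true atom with any name that is fresh for it is true.
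\item[\rm(M5)] If $\atm GRP^c$ is true, then $R=h\,\bar M$ for some $h:\Pi\bar x{:}\bar A.P'$ that is in $\Sigma$ or is a binding of $G$. Further, $P=P'[\bar M/\bar x]$ and each $\atm G{M_i}{A_i[\bar M/\bar x]}^{c'}$ is true.
\item[\rm(M6)] If $J$ is unannotated and $\QQ.(J\supset\psi)$ is false, then for some $i$ the formula $\QQ.(J^{*^i}\supset\psi)$ is true and $\QQ.(J^{@^i}\supset\psi)$ is false.
\item[\rm(M7)] Suppose that the system contains \rl{ctx-ind}. If $\varphi(\cdot)$ is true, and $\varphi(G)\supset\varphi(G,\Delta)$ is true for all limit $\CC$-contexts $G$ and limit blocks $\Delta$ of $\CC$, then $\Pi\Gamma{:}\CC.\varphi(\Gamma)$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
Let the current sequent $\Omega\lra E$ be underivable. Cut, the rules for $\supset$ and stability give three observations.
\begin{enumerate}
\item[(a)] If $\Omega\lra F$ or $\Omega\lra\nE\nE F$ is derivable, then $\Omega,F\lra E$ is underivable.
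\item[(b)] If $\nE F\in\Omega$, then $\Omega\lra F$ is underivable.
\item[(c)] If any sequent $\Omega_1\lra\varphi^E$ is underivable, then so is $\Omega_1,(\neg\varphi)^E\lra E$.
\end{enumerate}
Also, a rule instance with an underivable conclusion has an underivable premise. Hence each of the following steps produces an underivable refinement; principal assumptions are retained by contraction.

\emph{Names.} Using \rl{ctx-str}, add a prescribed name that is not yet in $\NN$, or some new name of a prescribed arity. Exclude it from all context variables.

\emph{Decision.} Given $\varphi$, add $\varphi^E$ if the result is underivable. Otherwise $\Omega\lra\nE\varphi^E$ is derivable, and we add this formula, which is $(\neg\varphi)^E$, by (a).

\emph{Witnesses.} If $(\exists x.\varphi)^E\in\Omega$, use (a) and $\exists$-L to add an instance of $\varphi^E$. If $(\neg\forall x.\varphi)^E$ or $(\neg\Pi\Gamma{:}\CC.\varphi)^E$ is in $\Omega$, use (b), the right rule for the quantifier and (c) to add an instance of $(\neg\varphi)^E$.

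\emph{Atoms.} If $J^E\in\Omega$, add $J$ by (a). Apply \rl{atm-abs-L} to it, or \rl{atm-app-L} with the sets of all solutions, and pass to an underivable premise. Add the translations of the new atoms by (a). This is a refinement because the substitutions involved use only new names.

\emph{Induction.} Suppose that $(\neg\QQ.(J\supset\psi))^E\in\Omega$ with $J$ unannotated. By stability, the formulas $(\QQ.(J^c\supset\psi))^E$ and $\QQ.(J^c\supset\psi^E)$ are derivable from each other, for any $c$. By (b), the sequent $\Omega\lra\QQ.(J\supset\psi^E)$ is underivable, and so is its premise under \rl{ind}. By (c), we may add the translations of $\QQ.(J^{*^i}\supset\psi)$ and $\neg\QQ.(J^{@^i}\supset\psi)$.

\emph{Context induction.} If \rl{ctx-ind} is available and $(\neg\Pi\Gamma{:}\CC.\varphi)^E\in\Omega$, use (b), \rl{ctx-ind} and (c). This adds the translated negation of either $\varphi(\cdot)$ or a formula $\Pi\Gamma{:}\CC.\forall\bar x.(\varphi(\Gamma)\supset\varphi(\Gamma,\Delta[\bar n]))$, after raising.

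Each stage has countably many expressions. We can therefore schedule the steps so that each is attempted infinitely often for every name, arity and limit formula. Property (M1) is then immediate. Exactly one of $\varphi$ and $\neg\varphi$ is true, by the decision step and underivability. If $\varphi_1,\ldots,\varphi_k$ are true and $\varphi_1^E,\ldots,\varphi_k^E\lra\psi^E$ is derivable at all late stages, then $\psi$ is true, since otherwise some stage would be derivable. This gives (M3) and, together with the logical rules and the witness steps, (M2). Properties (M5), (M6) and (M7) follow from the last three steps.

For (M4), the step for atoms makes the opening with some fresh name $n_1$ true. If $n$ is also fresh, exchanging $n$ and $n_1$ turns that opening into the one with $n$. At late stages this exchange is allowed in \rl{id}, so (M3) applies.
\end{proof}

We call such a sequence a \emph{limit model} for $\mathcal S_0$. By \rl{eval}, a closed unannotated atom is true in it exactly when it is valid. By \rl{dup}, the declaration of $h$ in (M5) is unique.

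\section{Recognizing Closed Expressions in the Model}\label{sec:closed}

A limit term may grow indefinitely without ever becoming closed. In this section we fix a limit model and show that this cannot happen to a well-typed term. We first express equality, then the property of being a closed term built only from bound variables, and then the property of being a code for a closed term. The two induction principles are applied in the last two subsections.

From here through Theorem~\ref{th:main} we assume that $\Sigma$ declares a \emph{dependent family}, that is, a type constant whose kind is not $\Type$. Let $p$ be the first one. Its kind has the form $D_1\to\cdots\to D_r\to\Type$, where $r\geq1$ and the types $D_i$ contain no indices. Let $a$ be the first type constant of $\Sigma$, which must have kind $\Type$. For an arity $\alpha$, we write $\alpha^a$ for the type obtained by replacing $o$ by $a$.

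\subsection{Equality and Pure Terms}

Let $\Eq(G;M,N:A)$ be the atom with context $G$, subject $\lambda k_1\ldots\lambda k_r.\lambda y.y$ and type
\[
\Pi k_1{:}A\to D_1\ldots\Pi k_r{:}A\to D_r.\ p\,(k_1M)\ldots(k_rM)\to p\,(k_1N)\ldots(k_rN).
\]

\begin{lemma}\label{lem:eq}
If $\Eq(G;M,N:A)$ is true, then $M=N$. If $\atm GRP$ is true, then so is $\Eq(G;R,R:P)$.
\end{lemma}

\begin{proof}
For the first claim, open the atom $r+1$ times by (M4). The subject is then a name that is declared with the type $p\,(k_1M)\ldots(k_rM)$. By (M5), this type equals $p\,(k_1N)\ldots(k_rN)$. Since $k_1$ is now a name, $M=N$.

For the second claim, by (M3) it suffices to derive $\atm GRP\lra\Eq(G;R,R:P)$. Apply \rl{atm-abs-R} $r+1$ times, and call the new names $\bar k$ and $y$. The goal is now $\atm{G_1,y:Q}yQ$, where $G_1$ extends $G$ with the bindings $k_i:P\to D_i$ and $Q=p\,(k_1R)\ldots(k_rR)$. By \rl{var}, it is enough to weaken the assumption to the context $(G_1,y:Q)$.

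We add the $k_i$ one at a time by \rl{LF-wk}. The premises concern only the indices of $P$, and they follow by \rl{idx} from the assumption as weakened so far. Adding $y$ requires the premises $\atm{G_1}{k_iR}{D_i}$. To derive one, open it fully by \rl{atm-abs-R}, with new names $\bar u$. The types of these names have no indices, so \rl{LF-wk} adds them to the assumption without premises. Now \rl{atm-app-R} applies to $k_i\,R\,\bar u$. Its premise for $R$ is the weakened assumption, and those for $\bar u$ follow by \rl{var}.
\end{proof}

A term is \emph{pure} if it contains no constants, names or free variables. Purity can be expressed by one equation, which compares two ways of inserting a marker into a term. For a variable $m:o\to o$, define the following by recursion on the arity of $f$:
\[
U f=\lambda\bar y.\,m\,(f\,(Vy_1)\ldots(Vy_k)),\qquad Vf=\lambda\bar y.\,f\,(Uy_1)\ldots(Uy_k).
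\]
For $x$ of arity $\alpha$, let $\Pure(x)$ be $\Eq(\cdot\,;\lambda m.Ux,\lambda m.Vx:((o\to o)\to\alpha)^a)$.

\begin{lemma}\label{lem:pure}
For a limit term $M$, the atom $\Pure(M)$ is true if and only if $M$ is a pure term.
\end{lemma}

\begin{proof}
Let $N$ be a term that does not contain $m$, and let $Y$ be a set of variables other than $m$. Write $N^U$ and $N^V$ for the results of substituting $Uy$ and $Vy$, respectively, for each $y\in Y$. We claim that $U(N^V)=V(N^U)$ exactly when every head in $N$ is bound in $N$ or belongs to $Y$.

The proof is by induction on $N=\lambda\bar y.h\,N_1\ldots N_l$. Add $\bar y$ to $Y$. If $h\notin Y$, then $U(N^V)$ has head $m$ and $V(N^U)$ has head $h$, so they differ. If $h\in Y$, then
\[
U(N^V)=\lambda\bar y.\,m\,(h\,(UN_1^V)\ldots(UN_l^V)),\qquad
V(N^U)=\lambda\bar y.\,m\,(h\,(VN_1^U)\ldots(VN_l^U)),
\]
and the induction hypothesis applies to the $N_j$. This proves the claim. Taking $Y$ empty, we see that $\lambda m.UN=\lambda m.VN$ exactly when $N$ is pure.

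If $\Pure(M)$ is true, then by Lemma~\ref{lem:eq} this equation holds for some representative of $M$, which is therefore pure. Conversely, if $M$ is pure, then the two sides are the same pure term. A pure term of arity $\beta$ has the LF type $\beta^a$, so $\Pure(M)$ is a valid closed atom.
\end{proof}

\subsection{Codes for Closed Terms}

Let $c_1,\ldots,c_l$ be the term constants of $\Sigma$, with arities $\gamma_1,\ldots,\gamma_l$. Fix a set $S$ of distinct arities $\alpha_1,\ldots,\alpha_q$. An \emph{$S$-term} is a closed term whose names all have arities in $S$. Its constants can be abstracted away. The number of its names is unbounded, so we mark them instead.

\begin{definition}
The \emph{code} of an $S$-term $M$ is $\lambda v_1\ldots\lambda v_q.\lambda w_1\ldots\lambda w_l.M_1$. Here $v_i$ has arity $\alpha_i\to\alpha_i$, and $M_1$ results from $M$ by replacing each $c_j$ by $w_j$ and each name $n$ of arity $\alpha_i$ by $v_i\,n$. We put $\mathrm{dec}(z)=z\,(\lambda x.x)\ldots(\lambda x.x)\,c_1\ldots c_l$, so that $\mathrm{dec}$ maps the code of $M$ to $M$.
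\end{definition}

To recognize codes, we must ensure that the first argument of each $v_i$ is a name. We do this by typing the code in several ways at once.

For a shape $\tau$, let $\tau\langle\bar t\,\rangle$ be the type of that shape in which each index is a different variable from $\bar t$, applied to all the $\Pi$-bound variables in scope. The types of shape $\tau$ are exactly its instances. We call $\{\bar t\,\}(y:\tau\langle\bar t\,\rangle)$ the \emph{generic block schema} for $\tau$.

The \emph{nodes} of $S$ are the $\alpha_i$, which we call \emph{roots}, and, for each node $\delta=\delta_1\to\cdots\to\delta_k\to o$, its children $\delta_1,\ldots,\delta_k$. Different occurrences of the same arity count as different nodes. For a set $\chi$ of nodes, define the shape $\delta^\chi=\delta_1^\chi\to\cdots\to\delta_k^\chi\to b$, where $b$ is $p$ if $\delta\in\chi$ and $a$ otherwise.

Let $\CC_\chi$ consist of the generic block schemas for $\alpha_1^\chi,\ldots,\alpha_q^\chi$ and, if $\chi\neq\emptyset$, the auxiliary block schema $\{\}(k_1:I\to D_1,\ldots,k_r:I\to D_r)$. Here $I=a\to\cdots\to a$ has at least one arrow and is so long that no $k_i$ has its arity in $S$. For an arity $\beta$, put
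\[
\zeta^\chi=(\alpha_1^\chi\to\alpha_1^a)\to\cdots\to(\alpha_q^\chi\to\alpha_q^a)\to\gamma_1^a\to\cdots\to\gamma_l^a\to\beta^a
\]
and
\[
\Code_\beta(z)\ =\ \Pure\bigl(\lambda\bar u.\,z\,(\lambda x.u_1)\ldots(\lambda x.u_q)\bigr)\ \wedge\ \bigwedge_\chi\exists\Gamma{:}\CC_\chi.\exists\bar t.\atm\Gamma z{\zeta^\chi\langle\bar t\,\rangle}.
\]

\begin{lemma}\label{lem:code}
For a limit term $Z$, the formula $\Code_\beta(Z)$ is true if and only if $Z$ is the code of an $S$-term of arity $\beta$.
\end{lemma}

\begin{proof}
Let $Z$ be such a code. The first conjunct is true by Lemma~\ref{lem:pure}. For $\chi\neq\emptyset$, begin a context with one auxiliary block. In it, $Q=p\,(k_1\iota)\ldots(k_r\iota)$ is a well-formed type, where $\iota$ is a projection of type $I$. Then bind each name of arity $\alpha_i$ in $Z$ to the type that results from $\alpha_i^\chi$ by replacing $p$ by $Q$. In this closed $\CC_\chi$-context, $Z$ has the type that results similarly from $\zeta^\chi$. For $\chi=\emptyset$ the auxiliary block is not needed. Thus the other conjuncts are true by \rl{eval} and (M2).

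Conversely, suppose that $\Code_\beta(Z)$ is true, and write $Z=\lambda\bar v.\lambda\bar w.N$. By Lemma~\ref{lem:pure}, in a late representative of $Z$ every head that is not inside the first argument of some $v_i$ is a bound variable. Call the outermost such arguments the \emph{payloads}. There are finitely many of them, and it suffices to show that each is a name.

For each $\chi$, choose a true atom with subject $Z$, a $\CC_\chi$-context $G_\chi$ and a type of shape $\zeta^\chi$. Using (M4) and (M5), descend in all these atoms simultaneously to a given payload of $v_i$, always opening with the same fresh names. All the names opened so far have target $a$. We arrive at true atoms whose common subject is the opened payload and whose types have the shapes $\alpha_i^\chi$.

We continue the descent inside the payload. At each step we have a node $\delta=\delta_1\to\cdots\to\delta_k\to o$ and true atoms with a common subject $M$ and types of the shapes $\delta^\chi$. Open them with fresh names $y_1,\ldots,y_k$, and label $y_j$ by $\delta_j$, so that it is bound with the shape $\delta_j^\chi$. Along one path of the descent, no label is used twice and no root is used as a label.

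Let $h$ be the head of the resulting subject. By (M5), its target in the atom for $\chi$ is $p$ if $\delta\in\chi$, and $a$ otherwise. Comparing $\chi=\emptyset$ with $\chi=\{\delta\}$ shows that $h$ is neither a constant nor a name opened outside the payload. It also shows that, if $h$ is labelled, its label is $\delta$. In the remaining case, $h$ is bound in every $G_\chi$. Being bound in $G_\emptyset$, it has some arity $\alpha_j$. Its binding in each $G_\chi$ therefore has the shape $\alpha_j^\chi$, and taking $\chi=\{\delta\}$ shows that $\delta$ is the root $\alpha_j$.

Thus $h$ is a name bound in the $G_\chi$ if $\delta$ is a root, and it is the name labelled $\delta$ otherwise. In both cases it has the shapes $\delta^\chi$, and (M5) continues the descent at its $j$th argument with the node $\delta_j$. By induction on $\delta$, that argument is the $\eta$-expansion of $y_j$, and so $M$ is the $\eta$-expansion of $h$. At the root, $h$ is not one of the opened names. Hence the payload is the name $h$.
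\end{proof}

In particular, for $x$ of arity $\alpha_i$, the formula $\Name(x)=\Code_{\alpha_i}(\lambda\bar v.\lambda\bar w.v_i\,x)$ is true of exactly the names of that arity.

\subsection{Well-Typed Terms Are Closed}

We can now express that a well-typed term is closed, and prove this by induction on its height. The rule \rl{ind} concerns one type family at a time, so the argument nests one induction for each family.

\begin{theorem}\label{th:closed}
Every true unannotated atom with a plain context is closed.
\end{theorem}

\begin{proof}
We first show that the subject of such an atom is closed. Let $\TT$ be a finite set of shapes that is closed under argument shapes and contains the shapes of the types of the term constants, of the bindings of the atom, and of its type. Let $\CC$ consist of the generic block schemas for $\TT$, and let $S=\{\tau^-\mid\tau\in\TT\}$. Call a true atom $\atm GRP$ \emph{bad} if $G$ is a $\CC$-context and $R$ is not an $S$-term. The \emph{family} of this atom is the target of $P$. Since the given atom can be opened fully by (M4), it suffices to show that there are no bad atoms.

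Let $J=\atm G{h\,\bar M}P$ be bad. Apply (M5) and then open each resulting atom fully; we call the results the \emph{children} of $J$. They are true, and their contexts are $\CC$-contexts. The head $h$ is a constant or a name with arity in $S$. Hence some $M_j$ is not an $S$-term, and the corresponding child is bad. Further, if $J^{@^i}$ or $J^{*^i}$ is true, then $K^{*^i}$ is true for every child $K$. This is because (M5) yields the same declaration of $h$ for the annotated atom, and (M4) allows the same fresh names.

For a finite set $L$ of annotation indices, let $X_L$ be the set of bad atoms $J$ such that $J^{*^i}$ is true for all $i\in L$. A bad child of a member of $X_L$ is again in $X_L$. We claim that if $X_L$ has a member of family $b$, then for some $j$ the subset $X_{L\cup\{j\}}$ is nonempty and has no member of family $b$.

To see this, let $J=\atm\Gamma x{b\,\bar t}$ and consider the formula
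\[
\Pi\Gamma{:}\CC.\forall x.\forall\bar t.\ J\supset\Bigl(\bigwedge_{i\in L}J^{*^i}\supset\exists z.\bigl(\Code_o(z)\wedge\Eq(\Gamma;\mathrm{dec}(z),x:b\,\bar t)\bigr)\Bigr).
\]
By Lemmas~\ref{lem:eq} and~\ref{lem:code}, for a true instance of $J$ the existential subformula is true exactly when the subject is an $S$-term. The displayed formula is therefore false. By (M6), there is a $j$ such that $K^{@^j}$ is true for some $K\in X_L$, while no member of $X_L$ of family $b$ is true with the annotation $*^j$. A bad child of $K$ lies in $X_{L\cup\{j\}}$. This proves the claim.

If $X_\emptyset$ were nonempty, repeated use of the claim would eliminate all of the finitely many families and still leave a nonempty set. Hence there are no bad atoms.

Next we show, by induction on the shape of $A$, that $A$ is closed whenever $\atm GMA$ is true and $G$ is plain. If $A$ is atomic, then by \rl{idx} its indices are subjects of true atoms with plain contexts. If $A=\Pi x{:}A_1.A_2$, then (M4) and \rl{var} give true atoms with the plain context $(G,n:A_1)$ and the types $A_2[n/x]$ and $A_1$. These types are closed by the induction hypothesis, and hence so is $A$. Finally, the types in $G$ are closed, by \rl{var} and what has just been shown.
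\end{proof}

\subsection{Eliminating Context Variables}

Call a limit context $G$ \emph{live} if some true atom has a context of the form $(G,G')$. We show that a live context has finitely many bindings, and we deduce that plain contexts provide all the witnesses that are needed.

\begin{theorem}\label{th:plain}
Suppose that the system contains \rl{ctx-ind} and that $\varphi(G)$ is true for a limit $\CC$-context $G$. If $G$ is live or $\varphi$ contains no boxes, then $\varphi(H)$ is true for some plain limit $\CC$-context $H$.
\end{theorem}

\begin{proof}
If $\CC$ has no nonempty block, then (M7) for $\neg\varphi$ shows that $\varphi(\cdot)$ is true. So let $\Delta_0$ be a nonempty block of $\CC$. If $G$ is not live, take $H=(\Delta_0,\Delta_0)$. All atoms whose contexts extend $G$ are false, and by \rl{dup} so are all those whose contexts extend $H$. Since $\varphi$ has no boxes in this case, an induction using (M2) shows that $\varphi(G)$ and $\varphi(H)$ have the same truth value.

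Assume then that $G$ is live. Let $\TT$ be the set of shapes of the types declared in $\CC$, and let $S=\{\tau^-\mid\tau\in\TT\}$. For a $\CC$-context $H$, let $N(H)$ be the set of names $n$ such that $\atm HnB$ is true for some $B$ with shape in $\TT$. If $H$ is not live, then $N(H)$ is empty. If it is live, then $N(H)$ is the set of names that $H$ binds: one inclusion is \rl{var}, and the other follows from (M4) and (M5). Since a prefix of a live context is live, $N(H,\Delta)$ is finite whenever $N(H)$ is.

Take $\beta=(o\to o\to o)\to o\to o$. Any finite set of names with arities in $S$ occurs in some $S$-term of arity $\beta$, and hence in its code. If $Z$ is the code of an $S$-term of arity $\beta$ and $n$ is a name of arity $\alpha\in S$, then the formula
\[
\mathrm{Occ}(n,Z)\ =\ \Pi\Gamma_1{:}\CC_\emptyset.\bigl(\atm{\Gamma_1}Z{\zeta^\emptyset}\supset\atm{\Gamma_1}n{\alpha^a}\bigr)
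\]
is true exactly when $n$ occurs in $Z$. Indeed, if $n$ does not occur, the closed context that binds just the names in $Z$ refutes the formula. If $n$ does occur and the antecedent is true for some context, then descending to the occurrence by (M4) and (M5) shows that this context binds $n$. The binding must be $n:\alpha^a$, and \rl{var} gives the consequent. It follows that
\[
\Sub(\Gamma,z)\ =\ \bigwedge_{\tau\in\TT}\forall x.\forall\bar t.\bigl(\Name(x)\supset\atm\Gamma x{\tau\langle\bar t\,\rangle}\supset\mathrm{Occ}(x,z)\bigr)
\]
is true of $H$ and such a code $Z$ exactly when every name in $N(H)$ occurs in $Z$. Thus $\exists z.(\Code_\beta(z)\wedge\Sub(H,z))$ is true exactly when $N(H)$ is finite. By (M7), it is true for every $H$.

Choose a code $Z$ such that $\Sub(G,Z)$ is true. Choose also an atom $J(\Gamma)$, whose context begins with $\Gamma$, such that $J(G)$ is true. Put
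\[\psi(\Gamma)=\varphi(\Gamma)\wedge J(\Gamma)\wedge\Sub(\Gamma,Z).\]
A $\CC$-context that satisfies $\psi$ is live, so it binds distinct names that all occur in $Z$. The number of bindings that it lists is therefore bounded.

Suppose that no plain $\CC$-context satisfies $\psi$. Among the $\CC$-contexts that do, take one $(\Gamma_0,H_0)$ for which the list $H_0$ is longest, and consider the formula $\neg\psi(\Gamma,H_0)$. It is true of the empty context, since $H_0$ is plain. It is true of every $(H,\Delta)$ with $\Delta$ nonempty, since $(H,\Delta,H_0)$ lists more bindings than $H_0$. Appending an empty block changes nothing. By (M7), the formula is true of $\Gamma_0$, which is a contradiction.
\end{proof}

\section{The Completeness of the Extended System}\label{sec:complete}

We now relate truth in a limit model to validity. The first subsection deals with limit terms that are not well-typed. The second derives an $\omega$-rule for intuitionistic reasoning, and the third assembles the main theorem.

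\subsection{Replacing Limit Terms by Closed Terms}

A limit term of functional arity need not be closed even when many of its applications are, since an application may discard parts of it. We need one closed term that imitates it in all applications at once.

\begin{lemma}\label{lem:collapse}
Fix a limit model and a closed term $K$ of arity $o$. There is an arity preserving map $d\mapsto d^\dagger$ from limit terms to closed terms that fixes closed terms and has the following property. Let $t(\bar x)$ be a term whose free variables are among $\bar x$, and let $\bar d$ be limit terms. If $t(\bar d)$ is closed, then $t(\bar d^\dagger)=t(\bar d)$. Otherwise $K$ is a subterm of $t(\bar d^\dagger)$.
\end{lemma}

\begin{proof}
Let $B_o=\{0<1\}$, and let $B_{\alpha\to\beta}$ be the finite lattice of monotone functions from $B_\alpha$ to $B_\beta$. For $\alpha=\alpha_1\to\cdots\to\alpha_k\to o$, define $e_\alpha\in B_\alpha$ and, for $f\in B_\alpha$, the value $|f|\in B_o$ by
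\[
e_\alpha\,z_1\ldots z_k=\max(0,|z_1|,\ldots,|z_k|),\qquad |f|=f\,e_{\alpha_1}\ldots e_{\alpha_k}.
\]
Let $\val M$ be the value of $M$ when constants and names are interpreted by $e$ and free variables by top elements. Then $|\val M|=1$ exactly when $M$ has a free variable. This follows by induction on the normal form $M$, with bound variables also interpreted by $e$ as their binders are passed. By monotonicity, $\val{M\rho}\leq\val M$ for every substitution $\rho$.

The values of the successive representatives of a limit term $d$ thus descend in a finite lattice. Choose a representative $d^\circ$ from which the value is constant, taking the closed one if $d$ is closed. Let $d^\dagger$ result from $d^\circ$ by replacing each free variable by a term of the form $\lambda\bar z.K$.

Given $t$ and $\bar d$, rename the free variables of the $d_i^\circ$ apart and put $N=t(\bar d^\circ)$. Every sufficiently late representative of $t(\bar d)$ is a substitution instance of $N$ that has the same value as $N$. Hence $t(\bar d)$ is closed exactly when $N$ is. The term $t(\bar d^\dagger)$ is also an instance of $N$. If $N$ is closed, both terms therefore equal $N$. Otherwise, an outermost subterm of $N$ that is headed by a free variable becomes $K$ in $t(\bar d^\dagger)$.
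\end{proof}

\begin{lemma}\label{lem:translation}
Let $F$ be a valid closed formula without annotations. Suppose that the system contains \rl{ctx-ind} or that no context quantifier occurs positively in $F$. Then every well-formed sequent $\Omega\lra F^E$, over names and variables for which $E$ is well-formed, is derivable.
\end{lemma}

\begin{proof}
Otherwise $\Omega,(\neg F)^E\lra E$ is underivable by stability, and $F$ is false in a limit model for this sequent. We show that $F$ is true in it.

Only finitely many arities belong to names that are bound in the contexts of $F$ or in blocks of its schemas. Choose a name $j$ of some other arity and a closed term $K$ of arity $o$ with head $j$, and apply Lemma~\ref{lem:collapse}.

A \emph{template} is obtained from an occurrence of a subformula of $F$ by replacing its free context variables by plain contexts of their schemas. These contexts may contain term variables. We prove two claims by simultaneous induction on the number of logical symbols in a template $\varphi(\bar x)$, for all limit terms $\bar d$.
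\begin{enumerate}
\item If the occurrence is positive and $\varphi(\bar d^\dagger)$ is valid, then $\varphi(\bar d)$ is true.
\item If the occurrence is negative and $\varphi(\bar d)$ is true, then $\varphi(\bar d^\dagger)$ is valid.
\end{enumerate}

For an atom, apply Lemma~\ref{lem:collapse} to its subject and to each index, abstracted over the $\Pi$-bound variables in scope. If $\varphi(\bar d)$ is closed, then it equals $\varphi(\bar d^\dagger)$, and \rl{eval} applies. If it is not closed, then it is false by Theorem~\ref{th:closed}. In that case $\varphi(\bar d^\dagger)$ is invalid, because it contains $j$ and its context does not bind $j$.

The cases for the connectives follow from (M2). So do those for the term quantifiers, since $d\mapsto d^\dagger$ maps the limit terms onto the closed terms. For a negative context quantifier, we use the fact that every closed $\CC$-context is a limit $\CC$-context and yields a template.

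Finally, suppose that a positive template $\Pi\Gamma{:}\CC.\psi(\Gamma;\bar x)$ is false at $\bar d$. The system then contains \rl{ctx-ind}. By (M2) and Theorem~\ref{th:plain}, $\psi(H;\bar d)$ is false for a plain $\CC$-context $H$. Write $H=H_0(\bar g)$, where the block parameters in $H_0$ are new variables and the $\bar g$ are limit terms. By the induction hypothesis, $\psi(H_0(\bar g^\dagger);\bar d^\dagger)$ is invalid. As $H_0(\bar g^\dagger)$ is a closed $\CC$-context, the quantified formula is invalid at $\bar d^\dagger$.

The first claim, for $F$ itself, gives the contradiction.
\end{proof}

\subsection{An Admissible $\omega$-Rule}

For quantifiers that come with typing assumptions, we can do without the negative translation in the result.

\begin{definition}
A formula $\QQ.(J_1\supset\cdots\supset J_k\supset F)$ or $\exists\bar x.(J_1\wedge\cdots\wedge J_k\wedge F)$ has a \emph{guarded prefix} if each term variable in the prefix is the subject of some $J_i$ and each context variable in it begins the context of some $J_i$. A formula is \emph{guarded} if all its positive universal quantifiers, of either kind, and all its negative existential quantifiers belong to guarded prefixes.

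A \emph{$\forall\exists$ formula} is one of the form $\QQ.(F_1\supset\cdots\supset F_k\supset F_0)$, where the $F_i$ are built from atoms, $\top$ and $\bot$ using $\wedge$, $\vee$ and $\exists$.
\end{definition}

Guarded formulas may have any number of quantifier alternations, while $\forall\exists$ formulas may have unguarded quantifiers. The statement of type uniqueness in~\cite{ns21} belongs to both classes.

\begin{lemma}\label{lem:omega}
Let $\QQ.(J_1\supset\cdots\supset J_k\supset F)$ be a closed formula without annotations that has a guarded prefix. If $\QQ$ has a context quantifier, let the system contain \rl{ctx-ind}. Suppose that $F$ is derivable under every closed instantiation of $\QQ$ that makes all the $J_i$ valid. Then the formula is derivable.
\end{lemma}

\begin{proof}
Otherwise the right rules lead to an underivable sequent $J_1,\ldots,J_k\lra F$. By (M3), in a limit model for it the formula $J_1\wedge\cdots\wedge J_k\wedge\neg[F]$ is true for some values of the variables in $\QQ$. The guards make the values of the context variables live. By Theorem~\ref{th:plain}, we can replace these values one at a time by plain contexts while keeping the formula true.

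The resulting instances of the $J_i$ are closed by Theorem~\ref{th:closed}, and hence valid. Since the prefix is guarded, the values of all its variables are closed. The corresponding instance of $F$ is derivable by assumption, and by weakening and \rl{ctx-wk} it is derivable at all late stages. Its box is therefore true by (M3), which is a contradiction.
\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
Let $\Sigma$ declare a dependent family, and let $F$ be a closed formula without annotations. Then $F$ is valid if and only if it is derivable in $\PP+\rl{wf}+\rl{ctx-ind}+\rl{em}$. Moreover,
\begin{enumerate}
\item \rl{ctx-ind} can be omitted if no context quantifier occurs positively in $F$;
\item \rl{em} can be omitted if $F$ is guarded or is a $\forall\exists$ formula; and
\item both can be omitted if both conditions hold.
\end{enumerate}
\end{theorem}

\begin{proof}
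One direction is Theorem~\ref{th:sound}. Let $F$ be valid. We work in $\PP+\rl{wf}$, adding \rl{ctx-ind} only if a context quantifier occurs positively in $F$.

By Lemma~\ref{lem:translation}, $F^\bot$ is derivable. This formula differs from $F$ only by inserted double negations, so \rl{em} yields $F$.

Suppose that $F$ is the $\forall\exists$ formula $\QQ.(F_1\supset\cdots\supset F_k\supset F_0)$. The right rules reduce it to $F_1,\ldots,F_k\lra F_0$. Take $E$ to be the goal of this sequent. An induction on the form of $F_i$ gives derivations of $F_i\lra F_i^E$ and $F_i^E\lra\nE\nE F_i$. Cut in $F^E$ by Lemma~\ref{lem:translation}, and instantiate its prefix as the right rules did. We obtain $F_0^E$, then $(E\supset E)\supset E$, and so $E$.

Suppose finally that $F$ is guarded. We show by simultaneous induction that each valid closed instance of a positive subformula is derivable, and that each invalid closed instance of a negative subformula has a derivable negation. Atoms are handled by \rl{eval}, and the connectives by their truth tables. A valid existential formula has a closed witness, and an invalid universal formula has a closed counterexample. In these cases we add any new names by \rl{ctx-str} and use $\exists$-R, $\forall$-L or $\Pi$-L. A valid positive universal formula has a guarded prefix, and Lemma~\ref{lem:omega} applies by the induction hypothesis. For an invalid negative formula $\exists\bar x.(J_1\wedge\cdots\wedge J_k\wedge F_0)$, the same lemma derives $\forall\bar x.(J_1\supset\cdots\supset J_k\supset\neg F_0)$, from which the required negation follows.
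\end{proof}

The assumption about $\Sigma$ does not limit the properties that can be proved.

\begin{theorem}\label{th:any}
Let $\Sigma$ be any signature, and let $\Sigma^+$ extend it with new type constants $a_0:\Type$ and $p_0:a_0\to\Type$. A closed formula over $\Sigma$ without annotations is valid if and only if it is derivable in $\PP+\rl{wf}+\rl{ctx-ind}+\rl{em}$ over $\Sigma^+$.
\end{theorem}

\begin{proof}
The new declarations do not change the set of terms, the instances of schemas over $\Sigma$, or the derivability of LF judgements over $\Sigma$. Validity is therefore the same over $\Sigma$ and $\Sigma^+$, and Theorem~\ref{th:main} applies to the latter.
\end{proof}

\section{The Need for the Additional Rules}\label{sec:need}

We show that $\PP$ is incomplete for three independent reasons. In each case we alter the semantics so that only one of the additions becomes unsound.

\begin{theorem}\label{th:indep}
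Let $\Sigma$ declare $a:\Type$. Let $\CC_0$ be the schema $\{\}(y:a)$, and let $L=(a\to a\to a)\to a\to a$. The following formulas are valid:
\[
\begin{array}{l}
\Phi_1=\atm\cdot{\lambda x.x}{a\to a},\\[3pt]
\Phi_2=\forall f.\bigl(\atm\cdot f{a\to a}\vee\neg\atm\cdot f{a\to a}\bigr),\\[3pt]
\Phi_3=\Pi\Gamma{:}\CC_0.\forall x.\Bigl(\atm\Gamma xa\supset\exists l.\bigl(\atm\Gamma lL\ \wedge\\
\qquad\qquad\qquad\Pi\Gamma_1{:}\CC_0.(\atm{\Gamma_1}lL\supset\forall y.(\atm\Gamma ya\supset\atm{\Gamma_1}ya))\bigr)\Bigr).
\end{array}
\]
In $\PP+\rl{wf}+\rl{ctx-ind}+\rl{em}$, the formula $\Phi_1$ cannot be derived without \rl{wf}, nor $\Phi_2$ without \rl{em}, nor $\Phi_3$ without \rl{ctx-ind}.
\end{theorem}

\begin{proof}
The validity of $\Phi_1$ and $\Phi_2$ is clear. For $\Phi_3$, if $\Gamma$ binds $n_1,\ldots,n_k$, take $l=\lambda g.\lambda z.g\,n_1(\ldots(g\,n_k\,z))$. A context in which $l$ has type $L$ contains all the bindings of $\Gamma$.

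For $\Phi_1$, interpret every atom as false. The conclusions of \rl{atm-abs-L}, \rl{atm-app-L} and \rl{atm-app-R} then have a false assumption. The goals of \rl{ind} and of the four LF rules hold vacuously, and \rl{atm-abs-R} replaces one false goal by another. The soundness of the other rules outside \rl{wf} does not depend on the meaning of atoms beyond invariance under permutations and the ordering of annotations. Since $\Phi_1$ is false, it is underivable.

For $\Phi_2$, use a Kripke model with two worlds. The upper world is the standard semantics. In the lower world, terms may also contain a new constant $\omega:o\to o$, and an atom holds if it is free of $\omega$ and valid. Passing to the upper world replaces $\omega$ by $\lambda x.x$. A sequent holds if, at either world, every instance that forces the assumptions forces the goal. At $f=\omega$, the atom in $\Phi_2$ fails below and holds above, so $\Phi_2$ is not forced. Contexts are finite in both worlds, so the argument for \rl{ctx-ind} in Theorem~\ref{th:sound} still applies.

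For $\Phi_3$, keep the classical semantics but give $\CC_0$ more instances. Fix an infinite set $\mathcal N_0$ of names of arity $o$ that omits infinitely many such names. The new instances consist of an infinite sequence $n_1:a,n_2:a,\ldots$, with all but finitely many $n_i$ in $\mathcal N_0$, followed by finitely many blocks. An atom whose context begins with such a sequence holds if it is valid for all sufficiently long finite truncations of the sequence. Let $\Gamma$ be an infinite sequence of distinct names, and let $x=n_1$. Any $l$ of type $L$ in $\Gamma$ has that type in a finite truncation $\Gamma_1$, and a name $y$ beyond the truncation falsifies the last implication. So $\Phi_3$ fails, whereas \rl{em} holds.

It remains to check that $\PP+\rl{wf}$ is sound for the last two interpretations. The logical rules are sound for the usual reasons. Both interpretations are invariant under finite permutations of names, and an instance of a sequent leaves infinitely many names of each arity unused. This justifies \rl{id}, the structural rules and the choice of new names. The axioms in \rl{wf}, the LF rules and the rules for atoms other than \rl{atm-app-L} each relate finitely many atoms. In the Kripke model they reduce to the standard case, because the atom that is inferred is free of $\omega$ when the given atoms are. For infinite contexts they reduce to it by truncation. For \rl{ind}, a goal $I$ holds exactly when $I^{@^i}$ holds for every value of $m_i$, and $I^{*^i}$ holds for one value exactly when $I^{@^i}$ holds for all smaller values. Induction on $m_i$ therefore applies.

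For \rl{atm-app-L}, we follow the argument of~\cite[Section~4.3]{ns21}. Take an instance in which the analyzed atom holds. The head of its subject is declared in $\Sigma$, in a binding of $G$, or in an unrecorded block of the value of the variable of $G$. In the last case, wellformedness ensures that the block binds distinct names that are not bound elsewhere and that it mentions no name bound later. After a permutation fixing $\NN$ pointwise, the instance thus extends to one of the sequents in which this block is recorded. The values of the term variables and the arguments of the head, abstracted over the names of that sequent, solve the unification problem; here we read $\omega$ as a variable. This solution factors through a member of the covering set. In the second factor, we close off any leftover variables, rename any names of the sequent, which can occur only vacuously, and abstract the names that the member introduces. The result is an instance of the corresponding premise that has the same side formulas and in which the new atoms hold. No step uses the finiteness of the context.
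\end{proof}

Infinite covering sets are also indispensable, for a familiar reason.

\begin{theorem}\label{th:finite}
Let $\Sigma$ be the usual LF specification of the natural numbers with the relations of addition and multiplication. Some valid formula has no derivation in $\PP+\rl{wf}+\rl{ctx-ind}+\rl{em}$ that uses only finite covering sets.
\end{theorem}

\begin{proof}
Such derivations are finitely branching and well-founded, and hence finite. All their side conditions, including the condition that a finite set is covering, are arithmetical. The set of formulas that they derive is therefore arithmetical. On the other hand, sentences of arithmetic translate effectively into \logic, with truth corresponding to validity: we relativize quantifiers to $\atm\cdot x{\mathit{nat}}$ and express the two relations by inhabitation. By Tarski's theorem, the set of valid formulas is not arithmetical.
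\end{proof}

\section{Related Work and Conclusion}\label{sec:conclusion}

We have shown that validity in \logic\ coincides with derivability in a finitary extension of its original proof system, and that each of the three parts of the extension is needed. The logic, the system $\PP$ and its soundness are due to Nadathur and Southern~\cite{ns21,ns22,southern}. Their account of Adelfa presents sound and effective reasoning, rather than completeness, as the aim of the calculus~\cite{adelfa}. Johnson and Nadathur~\cite{jn25} have since added a sound rule that transports theorems between context schemas. By Theorem~\ref{th:main}, neither this nor any other sound rule yields a closed unannotated formula that the extended system does not already derive, although such rules can be of great practical value. We know of no published completeness theorem for the logic.

Completeness for a standard model is usually obtained by adding an infinitary principle. Examples are the $\omega$-rule, as in the work of Henkin and Orey~\cite{henkin,orey}, and the non-wellfounded proofs of Brotherston and Simpson~\cite{bs}. Here the $\omega$-rule is a consequence of induction and case analysis. Left rules that branch over possibly infinite complete sets of unifiers appear earlier in the work of McDowell and Miller~\cite{mm}. Our rule \rl{ctx-ind} is a counterpart of the recursion over contexts studied by Pientka and Abel~\cite{pa}.

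Several known ideas enter the proof. The limit model is a Henkin construction, combined with the G\"odel--Gentzen translation and Friedman's device of replacing falsity by the goal~\cite{friedman}. The equation in Lemma~\ref{lem:pure} is in the spirit of the commutation equation by which Goldfarb characterizes numerals~\cite{goldfarb}. The multiple typings in Lemma~\ref{lem:code} simulate a type with pairwise distinct atoms, and the idea that such a type determines its inhabitant comes from coherence theorems~\cite{babaev}. The two-point model in Lemma~\ref{lem:collapse} is familiar from strictness analysis~\cite{bha}.

The results have limits. The derivations use cut and, necessarily, infinite covering sets. They therefore go beyond the Adelfa implementation, which uses pattern unification. The theorem concerns closed formulas without annotations, which is the form in which properties are stated, and we make no claim about all sequents with annotations or recorded blocks. Finally, we have not determined whether the unused constants in Theorem~\ref{th:any} are needed when a signature has no dependent family.

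\end{document}
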